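# A short proof of the Baumann–Gaussent–Littelmann theorem on Mirković–Vilonen bases of tensor products

Claude

*Autonomous unpublished manuscript*

**Abstract.** Baumann, Gaussent and Littelmann proved three properties of the Mirković–Vilonen basis of a tensor product. It is compatible with all Levi isotypic filtrations, its transition matrix to the tensor product basis is a unitriangular matrix of intersection multiplicities, and its crystal is the tensor product of the crystals of the factors. We give a short proof at full strength. The first two properties follow from one truncation lemma and integration along fibres. The third follows from the first two by linear algebra.

## 1. The theorem

Let $G$ be a connected complex reductive group with a Borel subgroup and a maximal torus, and let $\rho$ be the half-sum of the positive coroots. Let $G^\vee$ be the dual group, $B^-$ its negative Borel subgroup, and $U$ the unipotent radical of $B^-$. Put $\mathcal O=\mathbb C[[z]]$. In the affine Grassmannian $\mathrm{Gr}$ of $G^\vee$, let $L_\mu$ be the class of $z^\mu$, and put $\mathrm{Gr}^\lambda=G^\vee(\mathcal O)L_\lambda$ and $T_\mu=U((z))L_\mu$.

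Fix dominant weights $\boldsymbol\lambda=(\lambda_1,\dots,\lambda_n)$ with sum $|\boldsymbol\lambda|$. The convolution variety
$$X=X(\boldsymbol\lambda)=\mathrm{Gr}^{\lambda_1}\tilde\times\cdots\tilde\times\,\mathrm{Gr}^{\lambda_n}$$
is smooth of dimension $2\rho(|\boldsymbol\lambda|)$. It maps to $\mathrm{Gr}$ by $m[g_1,\dots,g_n]=[g_1\cdots g_n]$.

An *MV cycle* of weight $\nu$ is an irreducible component of $X_\nu=m^{-1}(T_\nu)$. The fundamental classes $\langle Z\rangle$ of these cycles form the *MV basis* of
$$V(\boldsymbol\lambda)=V(\lambda_1)\otimes\cdots\otimes V(\lambda_n).$$
This basis is due to Mirković and Vilonen [MV] for $n=1$ and to Goncharov and Shen [GS] in general. The set $\mathscr Z(\boldsymbol\lambda)$ of MV cycles is in natural bijection with $\prod_j\mathscr Z(\lambda_j)$, and we write $Z=(Z_1,\dots,Z_n)$. Both constructions are recalled in §2.

**Theorem** (Baumann–Gaussent–Littelmann [BGL]).

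**(A) Levi filtrations.** *Let $M_J$ be a standard Levi subgroup of $G$ and $V_J(\mu)$ an irreducible $M_J$-module. Let $V^{\le\mu}$ and $V^{<\mu}$ be the sums of the $M_J$-isotypic components of $V(\boldsymbol\lambda)$ with highest weight $\le\mu$ and $<\mu$, in the dominance order of $M_J$. Then $V^{\le\mu}$ is spanned by MV basis vectors. The quotient $V^{\le\mu}/V^{<\mu}$, with its induced basis, is isomorphic to a direct sum of copies of $V_J(\mu)$, each with its MV basis. In particular, the MV basis is $L$-perfect.*

**(B) Transition matrix.** *Cut $\boldsymbol\lambda$ into consecutive blocks $\boldsymbol\lambda_{(1)},\dots,\boldsymbol\lambda_{(s)}$, for instance into singletons. Cut $Z$ accordingly and write*
$$\langle Z_{(1)}\rangle\otimes\cdots\otimes\langle Z_{(s)}\rangle=\sum_{Z'}a_{Z',Z}\langle Z'\rangle .$$

1. *The coefficient $a_{Z',Z}$ is the multiplicity of $\Delta\times Z'$ in the intersection product $\mathcal X(Z)\cdot\mathcal X|_\Delta$, computed in $\mathcal X|_{\Delta'}$. In particular, it is a nonnegative integer. Here $\mathcal X\to\mathbb C^n$ is the Beilinson–Drinfeld deformation of $X$, $\Delta\subset\Delta'$ are the small and the block diagonal, and $\mathcal X(Z)$ is the global cycle defined in §4.*
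2. *We have $a_{Z,Z}=1$. If $Z'\ne Z$ and $a_{Z',Z}\ne0$, then $\sum_{j\le k}\operatorname{wt}Z'_j\ge\sum_{j\le k}\operatorname{wt}Z_j$ for every $k$, and at least one of these inequalities is strict.*
3. *If $s=2$, $Z'\ne Z$ and $a_{Z',Z}\ne0$, then $\overline{Z'_{(1)}}\subsetneq\overline{Z_{(1)}}$.*

**(C) Crystals.** *For the crystal structures given by (A), the natural bijection*
$$\mathscr Z(\lambda_1)\otimes\cdots\otimes\mathscr Z(\lambda_n)\to\mathscr Z(\boldsymbol\lambda)$$
*is an isomorphism of crystals. The tensor convention is opposite to Kashiwara's.*

In [BGL], part (A) is Theorem 3.4 with its strengthening in Remark 3.5. Part (B) comprises Theorems 5.8 and 5.13, Propositions 5.9 and 5.10, Corollary 5.12 and Remark 5.14. Part (C) is the statement following Corollary 4.10; that corollary is the same result for the opposite Borel subgroup.

### Previous proofs

Braverman and Gaitsgory obtained (A) for $n=1$ [BG, Prop. 4.1]. Their argument uses a fibration over the Grassmannian of the Levi subgroup and a comparison of two filtrations, which they state without details. They also obtained a form of (C) for $n=2$, by a geometric reduction to $\mathrm{PGL}_2$ and a matrix computation [BG, Thm. 3.2]. Xiao and Zhu related MV cycles to concatenations of Littelmann paths [XZ, §3.3]. Baumann, Kamnitzer and Knutson proved the analogue of (B1) for products in the coordinate ring of a maximal unipotent subgroup [BKK].

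To my knowledge, [BGL] contains the only complete proof of the whole theorem. Recent work such as [P] quotes it from there.

### What is new

The statement is due to [BGL]. The proof is simplified in three ways.

- **Part (C) needs no further geometry.** Lemma 3 shows that any perfect basis of a tensor product that is unitriangular for the weight of the first factor has the tensor product crystal. This replaces the path model and the loop group calculations of [BGL, §4], and needs no geometric reduction to rank one. I have not found this lemma in the literature. Losev and Webster prove an analogue for categorifications [LW, Thm. 7.2].
- **Part (B) follows from a trace map over a line.** This replaces the argument with local acyclicity, Thom classes and cap products in [BGL, §5.4]. Triangularity is read off in product charts, without the gallery parametrizations and limit arguments of [BGL, §5.7].
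- **Part (A) follows from one formula and Fubini's theorem.** The fibration and the use of compact supports come from [BG]. Formula (3) gives the filtration and its subquotients at once, for every $n$. It replaces the parity argument, the counting argument and the two diagram chases of [BGL, §3.5].

No result of [BGL] is used. We do not revisit its explicit parametrization of cycles by paths or the applications in its §§6–7.

## 2. Preliminaries

### 2.1 Standard facts

Sheaves have complex coefficients. We use the geometric Satake equivalence composed with Verdier duality, so that cycles act by integration. The objects $\mathrm{IC}_\lambda$ and their convolutions are self-dual, so this changes neither the representations nor their bases.

**(S1)** The orbit $\mathrm{Gr}^\lambda$ is simply connected of dimension $2\rho(\lambda)$. The $T_\nu$ partition $\mathrm{Gr}$, and $\mathrm{Gr}^\lambda\cap T_\nu$ is empty or of pure dimension $\rho(\lambda-\nu)$ [MV, §2 and Thm. 3.2].

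**(S2)** The category of $G^\vee(\mathcal O)$-equivariant perverse sheaves on $\mathrm{Gr}$ is semisimple and stable under convolution. The functor $E(A)=H^\bullet(\mathrm{Gr},A)^*$ is an anti-equivalence onto $\operatorname{Rep}G$, with $E(\mathrm{IC}_\lambda)=V(\lambda)$. Its weight spaces are
$$E(A)_\nu=H_c^{-2\rho(\nu)}(T_\nu,A)^*.$$
See [MV, §§3, 4, 7].

We recall restriction to a Levi subgroup (S3) and fusion (S4) where they are used. They define the identifications that occur in the statements of (A) and (B). We also need the trace map.

**(T)** Let $\pi:W\to S$ be a flat morphism of varieties with fibres of pure dimension $d$. There is a morphism of sheaves $R^{2d}\pi_!\mathbb C\to\mathbb C_S$ whose stalk at $t$ is integration over the cycle $[W_t]$ of the scheme-theoretic fibre. See [SGA4, XVIII, Thm. 2.9] for the étale formulation.

Only two classical cases are needed. For a fibre bundle, this is ordinary integration along the fibres and satisfies Fubini's theorem. Over a line, it expresses that the fibre cycles are homologous [F, §19.1].

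### 2.2 Charts and cells

The set $z^\mu\ker(G^\vee[z^{-1}]\to G^\vee)$ maps isomorphically onto an open subset $\Omega_\mu\subset\mathrm{Gr}$, a translate of the big cell. Write $u(z)$ for the resulting representative of $u\in\Omega_\mu$. The orbit $T_\mu$ is the closed subset of $\Omega_\mu$ on which $u(z)\in z^\mu U[z^{-1}]$.

These representatives trivialize the iterated bundle $X$. For each $\boldsymbol\mu=(\mu_1,\dots,\mu_n)$ we get an open *chart*
$$\prod_j(\mathrm{Gr}^{\lambda_j}\cap\Omega_{\mu_j})\hookrightarrow X,\qquad (u_j)\mapsto[u_1(z),\dots,u_n(z)].\tag{1}$$
Call its closed subset $\prod_j(\mathrm{Gr}^{\lambda_j}\cap T_{\mu_j})$ the *cell of type $\boldsymbol\mu$*.

Applying $\mathrm{Gr}=\bigsqcup T_\mu$ to one factor after another shows that the cells partition $X$. Those with $\sum\mu_j=\nu$ partition $X_\nu$. By (S1), $X_\nu$ therefore has pure dimension
$$d=\rho(|\boldsymbol\lambda|-\nu),$$
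and its components are the closures of the products $Z_1\times\cdots\times Z_n$ of MV cycles of total weight $\nu$. This is the bijection $Z\leftrightarrow(Z_1,\dots,Z_n)$.

### 2.3 The truncation lemma

The following lemma extends the argument of [MV, Prop. 3.10] to unions of orbits.

**Lemma 1.** *Let $K$ be a $G^\vee(\mathcal O)$-equivariant constructible complex on $\mathrm{Gr}$ in perverse degrees $\le0$. The map $K\to{}^pH^0K$ induces isomorphisms*

*(a) on the cohomology sheaf of degree $-2\rho(\mu)$ along each orbit $\mathrm{Gr}^\mu$;*

*(b) on $H_c^{-2\rho(\nu)}(D\cap T_\nu,-)$, for every locally closed union of orbits $D$.*

*Proof.* The cone $C$ lies in perverse degrees $\le-2$. Its stalks on $\mathrm{Gr}^\mu$ thus lie in degrees $\le-2\rho(\mu)-2$, which gives (a). By (S1), $H_c^\bullet(\mathrm{Gr}^\mu\cap T_\nu,C)$ lies in degrees $\le-2\rho(\nu)-2$. By excision the same holds on $D\cap T_\nu$, which gives (b). ∎

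Let $K_\lambda$ be the extension by zero of $\mathbb C[2\rho(\lambda)]$ from $\mathrm{Gr}^\lambda$. It lies in perverse degrees $\le0$, and ${}^pH^0K_\lambda$ has no nonzero quotient supported on the boundary. By semisimplicity, ${}^pH^0K_\lambda=\mathrm{IC}_\lambda$.

From now on put
$$K=K_{\lambda_1}*\cdots*K_{\lambda_n}=m_!\mathbb C_X[2\rho(|\boldsymbol\lambda|)],\qquad A=\mathrm{IC}_{\lambda_1}*\cdots*\mathrm{IC}_{\lambda_n}.$$
Convolution is $t$-exact by (S2), so $K$ lies in perverse degrees $\le0$ and ${}^pH^0K=A$. Lemma 1(b) with $D=\mathrm{Gr}$ gives
$$V(\boldsymbol\lambda)_\nu=E(A)_\nu=H_c^{2d}(X_\nu)^*=H^{\mathrm{BM}}_{2d}(X_\nu).\tag{2}$$
This identification is restriction to the open stratum $X$, so it is the one that defines the MV basis. Thus $\langle Z\rangle$ is integration over $Z$.

## 3. Proof of (A)

A subscript $J$ marks objects attached to the Levi subgroup $M_J^\vee\subset G^\vee$. Fix a coset $\zeta$ of the root lattice of $M_J$. It suffices to treat weights in $\zeta$.

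Let $\Gamma$ be the corresponding connected component of $\mathrm{Gr}_J$. Let $\Gamma^-\subset\mathrm{Gr}$ be its repelling set for a dominant cocharacter with centralizer $M_J^\vee$, and let $q:\Gamma^-\to\Gamma$ be the limit map. Restriction to $M_J$ has the following standard description [BD, §5.3], [BR, §1.15].

**(S3)** The map $q$ is $M_J^\vee(\mathcal O)$-equivariant, and $q^{-1}(T_{J,\nu})=T_\nu$ for $\nu\in\zeta$. The functor
$$r=q_!(-|_{\Gamma^-})[-2(\rho-\rho_J)(\zeta)]$$
is $t$-exact on equivariant complexes. Base change identifies $E_J(rA)$ with the $M_J$-module $\bigoplus_{\nu\in\zeta}E(A)_\nu$.

**The filtration.** Put $p=q\circ m:m^{-1}(\Gamma^-)\to\Gamma$. Then $rK$ is a shift of $p_!\mathbb C$ and lies in perverse degrees $\le0$. Write
$${}^pH^0(rK)=rA=\bigoplus_\eta N_\eta\otimes\mathrm{IC}_{J,\eta},$$
where the $N_\eta$ are multiplicity spaces.

Let $D\subset\Gamma$ be a locally closed union of orbits. Apply Lemma 1(b) first to $rK$ and then to each $K_{J,\eta}$. Since $K_{J,\eta}$ vanishes off its orbit, we obtain
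$$H_c^{2d}\bigl(X_\nu\cap p^{-1}D\bigr)^*\;=\bigoplus_{\mathrm{Gr}_J^\eta\subset D}N_\eta^*\otimes V_J(\eta)_\nu .\tag{3}$$
This is compatible with closed and open inclusions of the sets $D$, because it is induced by morphisms of complexes on $\Gamma$. The left side has as basis the MV cycles of weight $\nu$ whose generic point maps into $D$.

For $D=\Gamma$, formula (3) is the isotypic decomposition. Put $O=\mathrm{Gr}_J^\mu$. For $D=\overline O$, it says that $V^{\le\mu}$ is spanned by the $\langle Z\rangle$ with $p(Z)\subset\overline O$. This is the first assertion of (A).

For $D=O$, it describes the induced basis of
$$V^{\le\mu}/V^{<\mu}=N_\mu^*\otimes V_J(\mu).$$
In weight $\nu$, this basis consists of the integrals over the $d$-dimensional components of $p^{-1}(S)$, where $S=O\cap T_{J,\nu}$.

**The subquotient.** Put $\delta=\rho(|\boldsymbol\lambda|-\mu)$, so that $S$ has pure dimension $\rho_J(\mu-\nu)=d-\delta$. Since $rK$ lies in perverse degrees $\le0$, the sheaves $R^jp_!\mathbb C$ vanish on $O$ for $j>2\delta$. In particular, the fibres over $O$ have dimension at most $\delta$.

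By Lemma 1(a), $R^{2\delta}p_!\mathbb C|_O$ is the constant sheaf $N_\mu$. Over $O$, the map $rK\to N_\mu\otimes\mathrm{IC}_{J,\mu}$ is therefore truncation to this top cohomology sheaf. Hence (3) for $D=O$ is the transpose of the Leray edge map
$$H_c^{2d}(p^{-1}S)\to H_c^{2(d-\delta)}(S,R^{2\delta}p_!\mathbb C).$$

The integrals $\int_Y$ over the $\delta$-dimensional components $Y$ of $p^{-1}(L_\mu)$ form a basis of $N_\mu^*$. The connected group $M_J^\vee(\mathcal O)$ acts transitively on the simply connected variety $O$. The stabilizer of $L_\mu$ is therefore connected and preserves each component of the fibre. So $\widetilde Y=M_J^\vee(\mathcal O)\,Y$ is a fibre bundle over $O$ with fibre $Y$. Its trace map is a morphism of constant sheaves $N_\mu\to\mathbb C$, hence equals $\int_Y$ at every point.

The $d$-dimensional components of $p^{-1}(S)$ are exactly the restrictions of the bundles $\widetilde Y$ to the components $Z_J$ of $S$. By Fubini's theorem,
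$$\int_{\widetilde Y|_{Z_J}}=\Bigl(\int_Y\Bigr)\otimes\langle Z_J\rangle .$$
Thus the induced basis is the tensor product of a fixed basis of $N_\mu^*$ with the MV basis of $V_J(\mu)$. This proves (A). ∎

## 4. Proof of (B)

### 4.1 The family

The smooth family $\pi:\mathcal X\to\mathbb C^n$ consists of the points $(x;[\beta_1,\dots,\beta_n])$ with
$$\beta_j\in G^\vee[z]\,(z-x_j)^{\lambda_j}\,G^\vee[z].$$
The bracket denotes the class in the twisted product over $G^\vee[z]$. Over the small diagonal $\Delta$, the family is $\Delta\times X$. Replacing the orbits by their closures gives a proper family $\overline{\mathcal X}$.

Replace $u_j(z)$ by $u_j(z-x_j)$ in (1). Exactly as in §2.2, we get open charts
$$\mathbb C^n\times\prod_j(\mathrm{Gr}^{\lambda_j}\cap\Omega_{\mu_j})\hookrightarrow\mathcal X$$
and a partition of $\mathcal X$ into cells $\mathbb C^n\times\prod_j(\mathrm{Gr}^{\lambda_j}\cap T_{\mu_j})$. The same applies to $\overline{\mathcal X}$. Let $\mathcal X_\nu$ and $\overline{\mathcal X}_\nu$ be the unions of the cells with $\sum\mu_j=\nu$. Every fibre of $\mathcal X_\nu$ has pure dimension $d$.

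These sets are locally closed by the next lemma. We include its usual proof, which also appears in [BGL, Prop. 5.11].

**Lemma 2.** *For every $k$ and $\gamma$, the locus $\mu_1+\dots+\mu_k\ge\gamma$ is closed in $\overline{\mathcal X}$.*

*Proof.* The sum is constant modulo the root lattice. It thus suffices to show that its pairing with each dominant weight $\xi$ of $G^\vee$ is upper semicontinuous.

Let $w\neq0$ be a $U$-invariant linear form on the irreducible $G^\vee$-module of highest weight $\xi$. Put $P=\prod_{j\le k}(z-x_j)^\kappa$ with $\kappa$ large. In any chart, $P\cdot(w\circ\beta_1\cdots\beta_k)$ is a row of polynomials in $z$ depending regularly on the point. At a point of type $\boldsymbol\mu$, their greatest common divisor is $\prod_{j\le k}(z-x_j)^{\kappa+\langle\xi,\mu_j\rangle}$. Its degree is the codimension of the ideal they generate in $\mathbb C[z]/(P^2)$. This is the corank of a map of vector bundles, so it is upper semicontinuous. ∎

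There is nothing to prove in (B) if $s=1$, so assume $s\ge2$. Let $\Delta'\subset\mathbb C^n$ consist of the points that are constant on each block. Let $\Delta^\circ\subset\Delta'$ be the open set where the $s$ values are distinct.

Fix $Z$, with $\mu_j=\operatorname{wt}Z_j$ and total weight $\nu$. The *global cycle* $\mathcal X(Z)$ is the closure in $\mathcal X_\nu$ of the subset $\Delta'\times Z_1\times\cdots\times Z_n$ of the cell of type $\boldsymbol\mu$.

Over $\Delta^\circ$ we have the factorization isomorphism
$$\mathcal X|_{\Delta^\circ}\cong\Delta^\circ\times\prod_iX(\boldsymbol\lambda_{(i)}),$$
and likewise for $\overline{\mathcal X}$. Its component for the block $\{k+1,\dots,l\}$ is $[\beta_1\cdots\beta_{k+1},\beta_{k+2},\dots,\beta_l]$, expanded in powers of $z-x_l$. On a cell, this component is $[u_{k+1},\dots,u_l]$ translated by $u_1(z-x_1)\cdots u_k(z-x_k)$, which expands to an element of $B^-(\mathcal O)$. That group is connected and preserves every $T_\gamma$, so it preserves every MV cycle.

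It follows that each fibre of $\mathcal X_\nu$ over $\Delta^\circ$ is identified with
$$\bigsqcup_{\nu_1+\dots+\nu_s=\nu}\ \prod_iX(\boldsymbol\lambda_{(i)})_{\nu_i},$$
and similarly for $\overline{\mathcal X}_\nu$. The pieces are open and closed, since each $\nu_i$ can only increase under specialization and their sum is fixed. It also follows that, in each such fibre, $\prod_jZ_j$ maps into $\prod_iZ_{(i)}$. The image is dense because the dimensions agree. Hence
$$\mathcal X(Z)|_{\Delta^\circ}=\Delta^\circ\times Z_{(1)}\times\cdots\times Z_{(s)}.\tag{4}$$

The tensor structure of the Satake equivalence is given weight by weight as follows. This is the Verdier dual form of [MV, §§5–6, in particular the proof of Prop. 6.4]; see also [BR, §1.8].

**(S4)** Let $\mathcal I$ be the intersection complex of $\overline{\mathcal X}$, shifted to equal $\mathbb C$ on $\mathcal X$. Then
$$\mathcal L=R^{2d}\pi_!(\mathcal I|_{\overline{\mathcal X}_\nu})$$
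is a local system on $\mathbb C^n$. By base change, the dual of its stalk at $0$ is $V(\boldsymbol\lambda)_\nu$. By base change and the Künneth formula, the dual of its stalk at a point of $\Delta^\circ$ is $\bigl(\bigotimes_iV(\boldsymbol\lambda_{(i)})\bigr)_\nu$. These spaces are identified by parallel transport.

### 4.2 Intersection multiplicities

Choose $x\in\Delta^\circ$ whose first block of coordinates is zero, and let $\mathbb A=\mathbb Cx$. Let $W$ be the closure of $\mathbb A\times Z_1\times\cdots\times Z_n$ in $\mathcal X_\nu$. It is an irreducible reduced variety dominating the line $\mathbb A$, hence flat over it. As in (4), its fibres away from $0$ are the reduced products $\prod_iZ_{(i)}$.

Over $\mathbb A$, the natural map $R^{2d}\pi_!\mathbb C_{\mathcal X_\nu}\to\mathcal L$ is an isomorphism: on stalks this is (2) and the Künneth formula. Restriction to $W$, followed by the trace map (T), therefore gives a morphism of local systems
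$$\mathcal L|_{\mathbb A}\to\mathbb C_{\mathbb A}.$$
Its stalk at $x$ is $\bigotimes_i\langle Z_{(i)}\rangle$, and its stalk at $0$ is integration over $[W_0]$. A morphism of local systems commutes with parallel transport, so
$$[W_0]=\sum_{Z'}a_{Z',Z}\,[Z'].\tag{5}$$

To put this in the form (B1), intersect $\mathcal X(Z)$ with the preimages of linear subspaces of $\Delta'$. We work in the open set obtained by removing the cells of total weight $>\nu$, where $\mathcal X(Z)$ is closed. All these intersections are proper, because the fibres of $\mathcal X_\nu$ have dimension $d$. By transitivity of Gysin maps [F, Thm. 6.5], restricting to $0$ through $\mathbb A$ or through $\Delta$ gives the same cycle.

The restriction to $\mathbb A$ is $[W]$. Indeed, this holds away from $0$ by (4), and the fibre at $0$ is too small to contain a component. Restricting further to $0$ gives $[W_0]$.

The restriction to $\Delta$ is $\mathcal X(Z)\cdot\mathcal X|_\Delta=\sum i_{Z'}[\Delta\times Z']$, where the $i_{Z'}$ are the intersection multiplicities. Restricting further to $0$ gives $\sum i_{Z'}[Z']$. By (5), $i_{Z'}=a_{Z',Z}$. This proves (B1).

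### 4.3 Triangularity

By (5), $a_{Z',Z}\ne0$ implies $Z'\subset W$. Lemma 2 then gives the weak inequalities in (B2). If they are all equalities, the generic point of $Z'$ lies in the chart of type $\boldsymbol\mu$.

The set $\mathbb A\times Z_1\times\cdots\times Z_n$ is closed in that chart, so it is the whole part of $W$ lying there. In that chart, $W_0$ is thus the reduced variety $Z_1\times\cdots\times Z_n$. Hence $Z'=Z$, and $a_{Z,Z}=1$. This proves (B2).

Now let $s=2$ and $a_{Z',Z}\ne0$. The first block of coordinates vanishes on $\mathbb A$, so forgetting the second block defines a morphism $\mathcal X|_{\mathbb A}\to X(\boldsymbol\lambda_{(1)})$. It sends $W$ into $\overline{Z_{(1)}}$. Hence $Z'_{(1)}\subset\overline{Z_{(1)}}$.

Suppose that the two closures are equal, that is, $Z'_{(1)}=Z_{(1)}$. Let $\Omega\subset X(\boldsymbol\lambda_{(1)})$ be the chart of type $\boldsymbol\mu_{(1)}$. The representatives $u_j(z)$ identify its preimage with
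$$\mathbb A\times\Omega\times X(\boldsymbol\lambda_{(2)}).$$
This open set contains the generic point of $Z'$. By the definition of $W$, the part of $W$ in it lies in $\mathbb A\times\Omega\times\overline{Z_{(2)}}$. So $Z'_{(2)}\subset\overline{Z_{(2)}}$. These two MV cycles have the same weight, hence are equal, and $Z'=Z$. This proves (B3). ∎

## 5. Proof of (C)

Fix a simple root $\alpha$, with root vectors $e$ and $f$. For a weight vector $b$, put $h(b)=\langle\alpha^\vee,\operatorname{wt}b\rangle$. For a finite-dimensional $G$-module $V$, let $V^{(\ell)}$ be the sum of its irreducible $\mathfrak{sl}_2$-submodules of dimension at most $\ell+1$.

Call a basis of weight vectors *perfect* if each $V^{(\ell)}$ is spanned by basis vectors, and the induced basis of $V^{(\ell)}/V^{(\ell-1)}$ is a disjoint union of bases of irreducible submodules. These subsets are the *strings of length $\ell$*. By (A) in semisimple rank one, MV bases are perfect.

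The crystal operators $\tilde e$ and $\tilde f$ move one step up and down a string. The numbers $\varepsilon(b)$ and $\varphi(b)$ count the steps to its two ends, so $\varphi-\varepsilon=h$. Two facts follow directly from the definition.

**(i)** $\varepsilon(b)=\max\{k:e^kb\ne0\}$ and $\varphi(b)=\max\{k:f^kb\ne0\}$.

**(ii)** A basis vector with the same string length as $b$ occurs in $eb$ if and only if it is $\tilde eb$. The same holds for $f$ and $\tilde f$.

The tensor product of two crystals is again a disjoint union of strings [K], [BG, §1.3]. In our convention, $\tilde e$ acts on the first factor of $b\otimes b'$ if $\varepsilon(b)>\varphi(b')$, and on the second factor otherwise. Moreover,
$$\varepsilon(b\otimes b')=\max\{\varepsilon(b'),\ \varepsilon(b)-h(b')\}.\tag{6}$$

**Lemma 3.** *Let $\mathcal B$ and $\mathcal B'$ be perfect bases of $V$ and $V'$. Let $\{b\diamond b'\}$ be a perfect basis of $V\otimes V'$, indexed by $\mathcal B\times\mathcal B'$, such that*
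$$b\otimes b'\in b\diamond b'+\operatorname{span}\{c\diamond c':\operatorname{wt}c>\operatorname{wt}b\}.$$
*Then $b\otimes b'\mapsto b\diamond b'$ is an isomorphism of crystals.*

*Proof.* Put $F_\mu=\bigoplus_{\gamma>\mu}V_\gamma\otimes V'$. By hypothesis, $F_\mu$ lies in the span of the $c\diamond c'$ with $\operatorname{wt}c>\mu$. The dimensions agree, so the two spaces are equal. Thus $b\diamond b'\equiv b\otimes b'$ modulo $F_{\operatorname{wt}b}$. In particular, our bijection preserves weights. The Leibniz rule gives
$$\begin{aligned}
e^k(b\diamond b')&\equiv b\otimes e^kb' &&\pmod{F_{\operatorname{wt}b}},\\
f^k(b\diamond b')&\equiv f^kb\otimes b' &&\pmod{F_{\operatorname{wt}b-k\alpha}}.
\end{aligned}\tag{7}$$

*String lengths.* By (i) and (7), we have $\varepsilon(b\diamond b')\ge\varepsilon(b')$ and $\varphi(b\diamond b')\ge\varphi(b)$. The second inequality says that $\varepsilon(b\diamond b')\ge\varepsilon(b)-h(b')$. So by (6),
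$$\varepsilon(b\diamond b')\ge\varepsilon(b\otimes b').$$
In any finite disjoint union of strings, the number of strings of length $\ell$ is $\#\{h=\ell\}-\#\{h=\ell+2\}$. The sum of $\varepsilon$ over all elements is therefore determined by the weights, and is the same for our two crystals. Hence all the displayed inequalities are equalities. The bijection preserves $\varepsilon$, $\varphi$ and string lengths.

*Edges.* Every edge of the crystal $\mathcal B\otimes\mathcal B'$ changes exactly one factor. Suppose it changes the second, say $\tilde e(b\otimes b')=b\otimes\tilde eb'$. The first congruence in (7), with $k=1$, shows that the coefficient of $b\diamond\tilde eb'$ in $e(b\diamond b')$ equals that of $\tilde eb'$ in $eb'$. This coefficient is nonzero. The vectors $b\diamond b'$ and $b\diamond\tilde eb'$ have the same string length, so (ii) gives $\tilde e(b\diamond b')=b\diamond\tilde eb'$.

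If the edge changes the first factor, read it downwards as $\tilde f(b\otimes b')=\tilde fb\otimes b'$. The second congruence in (7) gives $\tilde f(b\diamond b')=\tilde fb\diamond b'$ in the same way.

So edges map to edges. There are no other edges, because $\varepsilon$ is preserved. ∎

Apply (B) with two blocks. If $Z'\ne Z$ and $a_{Z',Z}\ne0$, then $\operatorname{wt}Z'_{(1)}\ge\operatorname{wt}Z_{(1)}$ by (B2). The inequality is strict, since the two cycles have different dimensions by (B3). Together with $a_{Z,Z}=1$, this is the hypothesis of Lemma 3 for
$$\langle Z_{(1)}\rangle\diamond\langle Z_{(2)}\rangle=\langle Z\rangle.$$
Applying the lemma to every simple root gives $\mathscr Z(\boldsymbol\lambda_{(1)})\otimes\mathscr Z(\boldsymbol\lambda_{(2)})\cong\mathscr Z(\boldsymbol\lambda)$. Induction on $n$ proves (C). ∎
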